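# Planting Unique QUBO Solutions with Near-Optimal Hardness for Quantum Annealers with Analog Errors

Claude

*Autonomous unpublished manuscript*

## Abstract

A planted benchmark for a quantum annealer should fit the hardware graph, have a unique solution, be hard, and keep its solution when the coefficients are programmed imprecisely. We give a polynomial-time generator with all four properties and prove that its hardness is nearly the best possible. On Chimera, Pegasus and Zephyr graphs with $n$ qubits, it produces QUBOs with bounded integer coefficients whose planted solution survives Gaussian control errors of strength $\sigma$. Assuming that learning parity with noise is exponentially hard, solving them takes time exponential in $\min\{\sqrt n,\ \sigma^{-2}/\log^2 n\}$. Conversely, we prove without assumptions that every instance on two-dimensional hardware whose solution survives such errors can be solved classically in time $\exp(O(\sigma^{-2}\log^3 n))$. Up to logarithmic factors, $\sigma=n^{-1/4}$ is therefore the largest noise at which the full hardness $2^{\Theta(\sqrt n)}$ is attainable. In three dimensions, hardness $2^{\Omega(n^{1/3})}$ is attainable already at inverse polylogarithmic noise.

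## 1 Introduction

Quantum annealers are analog devices that search for ground states of Ising models
$$H(s)=\sum_v h_vs_v+\sum_{vv'}J_{vv'}s_vs_{v'},\qquad s\in\{\pm1\}^n,\tag{1}$$
where the second sum runs over the couplers of a fixed hardware graph. Substituting $s_v=2x_v-1$ gives an equivalent quadratic unconstrained binary optimization (QUBO) problem.

The programmed coefficients have a bounded range and carry random errors, so even a perfect minimizer may answer the wrong problem. Zhu et al. [1] call the probability that the ground state is unchanged its *resilience*. Albash, Martin-Mayor and Hen [2] estimate that the error must shrink like $1/n$ in the worst case, and find numerically that it must shrink like $n^{-4/7}$ for a planted Chimera family.

Benchmarking requires instances with known optima. Frustrated loops [3] and tile planting [4] give hardware-native instances whose hardness is measured empirically. Equation planting [5] and lattice layouts of parity equations [6] are hard for annealing, but the equations can be solved by Gaussian elimination. Noisy parities avoid this weakness and have long served as SAT benchmarks [7]. Mandrà et al. [8] obtain unique and cryptographically hard Ising ground states from the McEliece system, and Hen [9] uses factoring. These last two constructions are not tied to a hardware graph.

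The starting point of this study is the method of Pelofske, Hahn and Djidjev [10]. They solve random QUBOs on disjoint blocks of the hardware graph exactly, and fuse them with a posiform planted QUBO [11] that makes the optimum unique. Their evidence of hardness is experimental. For any fixed block size, their instances can be solved in polynomial time (Appendix A).

We improve on this with a generator that needs no exact solver, is hard for all algorithms under a standard assumption, and is provably resilient. We then show that no planting method can improve its hardness exponent by more than a polylogarithmic factor, at any noise level.

The second result is related to the stable instances of Bilu and Linial [12]. Angelidakis et al. [13], building on Baker's technique [14], solve planar independent set instances that withstand *every* relative perturbation of size $\varepsilon$ in time $n^{O(1/\varepsilon)}$. Our solver also improves a configuration by cutting the graph. However, it assumes only that the optimum withstands a *random* perturbation, possibly with small probability. We know of no earlier algorithm under this hypothesis.

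Section 2 describes the model, the generator and the solver. Section 3 proves the lower and upper bounds, and Section 4 discusses their scope.

## 2 Methods

We fix the model in Section 2.1, give the generator in Section 2.2, and analyze its low-energy states in Section 2.3. Section 2.4 describes the classical solver.

### 2.1 Hardware Graphs, Control Errors and the Hardness Assumption

A *$d$-dimensional hardware graph* ($d\ge2$) has $n=\Theta(L^d)$ qubits, placed in the cells of $\{1,\dots,L\}^d$ with at most $\rho$ qubits per cell. Coupled qubits lie in cells at $\ell_\infty$-distance at most 1, so all degrees are at most $\Delta=3^d\rho$. The placement is given, and $d$ and $\rho$ are constants. The letters $c,C$ denote positive constants that may change from line to line.

The *crossbar of side $M$* has a horizontal and a vertical qubit, coupled to each other, at each point of $\{1,\dots,M\}^2$. Consecutive horizontal qubits in a row are coupled, as are consecutive vertical qubits in a column. It is a subgraph of the Chimera graph with $M\times M$ unit cells. Defect-free Chimera, Pegasus and Zephyr graphs are two-dimensional hardware graphs containing Chimera lattices of side $\Omega(\sqrt n)$ [15], and hence crossbars of that side.

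We normalize (1) so that $|J_{vv'}|\le1$. As in [2], the device implements
$$\tilde H(s)=H(s)+\sigma\sum_vg_vs_v+\sigma\sum_{vv'}g_{vv'}s_vs_{v'},$$
where $0<\sigma\le1$ and the $g$ are independent standard Gaussians. If $H$ has a unique ground state, its resilience $p_\sigma$ is the probability that this state minimizes $\tilde H$. A QUBO with bounded coefficients is converted to (1) and divided by a constant $C_0$ that brings all fields and couplings into $[-1,1]$.

Our hardness statements use the exponential form of learning parity with noise (LPN) [16] with linearly many samples.

**Assumption (LPN).** There is $\delta>0$ such that the following holds for large $k$. Let $A\in\mathbb F_2^{8k\times k}$ and $z\in\mathbb F_2^k$ be uniform, and let $e$ have independent Bernoulli$(1/8)$ entries. Any possibly nonuniform algorithm running in time $T$ recovers $z$ from $(A,Az+e)$ with probability at most $T2^{-\delta k}$.

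This is the problem of decoding a random linear code of constant rate. If the assumption is made for quantum algorithms, our lower bounds hold for them too.

### 2.2 Planting Noisy Parities on the Hardware Graph

Let $B=2^{\beta+2}\ge8$ be a constant, let $k$ be a multiple of $B$, and put $m=8k$. The parameter $k$ tunes the hardness. Split the rows $1,\dots,m$ into *blocks* of $B$ consecutive rows. A binary vector is *light* on a block if it has fewer than $B/4$ ones there. The generator has four steps.

1. **Draw the secret.** Choose $A$ and $z$ uniformly. Draw $e$ with Bernoulli$(1/8)$ entries, resampling each block until $e$ is light on it. Put $y=Az+e$ over $\mathbb F_2$.

2. **Form a logical QUBO.** Take binary variables $u_{ij},w_{ij},r_{ij}$ for $i\le m$, $j\le k$, and $b_{Il}$ for each block $I$ and $0\le l<\beta$. With the constants $w_{i0}=y_i$, define over the integers
$$F=\sum_{i<m,\,j}(u_{ij}-u_{i+1,j})^2+\sum_{i,j}(w_{i,j-1}+A_{ij}u_{ij}-w_{ij}-2r_{ij})^2+\sum_I\Big(\sum_{i\in I}w_{ik}-\sum_l2^lb_{Il}\Big)^2 .$$

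3. **Embed it.** Represent each variable by a *chain*, a tree of qubits specified below, as in [17]. Put its linear coefficient on one root qubit, and put each quadratic coefficient on a coupler between the two chains. Add $\Lambda(x_v-x_{v'})^2$ on each chain edge. Here $\Lambda-1$ is the largest sum of absolute quadratic coefficients at a variable of $F$.

4. **Cover the remaining qubits.** Call a qubit *idle* if it is in no chain. Add $x_v$ for each idle qubit and $x_vx_{v'}$ for each coupler with an idle end. The result is $Q$.

To specify the chains, assign $u_{ij},w_{ij},r_{ij}$ to the tile $(j,I)$, where $I$ is the number of the block containing $i$. Assign $b_{Il}$ to the tile $(k,I)$. A tile holds at most $4B$ variables, and interacting variables lie in tiles at distance at most 1. Put $\omega=36B$. Give each variable a label $q\in\{1,\dots,\omega\}$ that encodes its position in its tile and the tile's coordinates modulo 3.

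The chain of a variable with label $q$ in tile $(X,Y)$ is a cross centered at $(\omega X+q,\omega Y+q)$. It consists of the horizontal qubits of that row with abscissa in $(\omega(X-1),\omega(X+2)]$, and the vertical qubits of that column with ordinate in $(\omega(Y-1),\omega(Y+2)]$.

Two centers in the same row have the same $Y$ and $q$. Their values of $X$ then differ by a nonzero multiple of 3, so their horizontal arms are disjoint. The same holds for vertical arms. For interacting variables, the horizontal arm of one crosses the vertical arm of the other, which supplies a coupler. Thus a crossbar of side $\omega(k+2)$ suffices, the chains have bounded size, and $Q$ has bounded integer coefficients.

Call a chain edge *broken* if its ends disagree. A quadratic term can differ from its value at the roots only if one of its two chains has a broken edge. The choice of $\Lambda$ therefore gives
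$$Q(x)\ \ge\ F(\text{root values})+\#\{\text{broken edges}\}+\#\{\text{idle qubits equal to }1\},\tag{2}$$
with equality when the last two terms vanish.

At a zero of $F$, all rows $u_i$ equal one vector $z'$. The second sum determines $w$ and $r$ and gives $w_{ik}=(y+Az')_i$. The third sum can vanish exactly when $y+Az'$ is light on every block, and it then determines $b$. Hence $z'=z$ yields a ground state $x^*$ with $Q(x^*)=0$. This is the planted solution.

### 2.3 Proof of Uniqueness and Isolation of the Planted Solution

For resilience we need states of low energy to be both few and close to $x^*$.

**Lemma 1.** *With probability at least $1-(2/e)^k$, $x^*$ is the only zero of $Q$. With probability $1-O(1/k)$, the following also hold for every integer $E\ge1$:*

*(i) every $x$ with $Q(x)\le E$ differs from $x^*$ on at most $CEk\log k$ qubits;*

*(ii) there are at most $n^{CE}$ such $x$.*

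*Proof.* Fix $z$ and the error vector, so that only $A$ is random. A *pattern of order $E$* consists of an array $u$ with at most $E$ positions where $u_{ij}\ne u_{i+1,j}$, and a set of at most $E$ marked blocks. The rows of $u$ must agree within each unmarked block. Row $i$ is *correct* if $u_i=z$ and *wrong* otherwise. The pattern is *valid* if the vector $(y_i+A_iu_i)_i$ is light on every unmarked block.

An assignment with $F\le E$ gives a valid pattern of order $E$: mark each block that contains all the variables of some nonzero square.

On an unmarked block with common row $z'\ne z$, the vector $y+Az'$ is uniform, independently of the other blocks. By Hoeffding's inequality it is light with probability at most $\exp(-B/8)$. So a pattern with $\nu$ wrong rows in unmarked blocks is valid with probability at most $\exp(-\nu/8)$.

Put $\Gamma=(mk+1)^2$. There are at most $\Gamma^E$ choices for the positions of disagreement and the marked blocks. One row and its index then determine $u$. We distinguish two cases.

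- *Patterns with no correct row.* There are at most $2^k\Gamma^E$ of these, each with $\nu\ge8k-BE$. Some such pattern is valid with probability at most $(2/e)^k(\Gamma\exp(B/8))^E$. Taking $E=0$ proves the uniqueness claim. For $E=E_0:=\lfloor ck/\log k\rfloor$ with $c$ small, the bound is $\exp(-\Omega(k))$, and this covers all smaller orders too.

- *Patterns with a correct row.* For $E\ge1$ there are at most $m\Gamma^E\le\Gamma^{2E}$ of these. The probability that, for some $E$, one with $\nu\ge24E\ln\Gamma$ is valid is at most $\sum_{E\ge1}\Gamma^{-E}=O(1/k)$.

Exclude these events. An assignment with $F\le E\le E_0$ then has a correct row and at most $BE+24E\ln\Gamma=O(E\log k)$ wrong rows. For $E>E_0$ the bound $O(E\log k)$ is trivial, since $m=O(E\log k)$.

An unmarked block of correct rows carries the planted values of all its variables, and each block has $O(k)$ variables. So the assignment differs from the planted one in $O(Ek\log k)$ variables. Together with (2) and the bounded chain size, this proves (i).

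For (ii), a logical assignment is determined by the values of the affine forms squared in $F$, together with one row of $u$ and its index. At most $E$ forms are nonzero and their values are bounded, which gives $n^{O(E)}$ choices. If $E\le E_0$, we name a correct row, in at most $m$ ways. Otherwise we specify the first row, in $2^k=k^{O(E)}$ ways. Finally, $x$ is determined by its root values, its broken edges and its idle ones, and by (2) the last two have $n^{O(E)}$ choices. ∎

### 2.4 A Classical Solver for Resilient Instances

The solver deliberately adds weak random fields. With small probability, these amount to harmless noise plus a bias of order $1/\ell$ toward the optimum on every qubit of a box of side $\ell$. In two dimensions this bias has bounded Euclidean norm, so it is no less likely in a large box than in a small one. We will show that it pays for the errors made when the box is cut in two.

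Put $N=\lfloor\log_{4/3}L^d\rfloor+1$ and $\lambda=1/(2N)$. A *subproblem of level $r$* is an Ising model $P$ on the qubits $U$ of a box with fewer than $(4/3)^r$ cells. It has the couplings of $H$ inside $U$ and arbitrary fields. Thus $H$ has level $N$, and subproblems of level 0 are empty.

Let $\ell$ be the longest side of the box. A *cut* is the layer of cells at a position $j$ along that side, where $\ell/4\le j\le3\ell/4+1$. There are at least $\ell/2$ cuts, and they are disjoint. Fixing the spins of a cut leaves two subproblems of level $r-1$ with no coupler between them.

To *align* a configuration, give every spin whose field exceeds $\Delta$ in absolute value the sign favored by that field. This never increases the energy.

The procedure Solve$(P,r)$ returns at once if the box is empty. Otherwise it runs $R$ independent *trials*, with $R$ chosen in Section 3.2. Each trial has three steps.

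1. Put $a=32\Delta/\ell$. Draw standard Gaussians $g_v$ for $v\in U$, round $\lambda\sigma g_v$ to the nearest multiple $\phi_v$ of $a$, and set $P'=P+\sum_v\phi_vs_v$.

2. Start from any configuration that is aligned for $P'$.

3. Perform $\lfloor\log_2n\rfloor+2$ *sweeps*. In a sweep, form one candidate for each cut: fix the cut at its current values, call Solve at level $r-1$ on the two subproblems of $P'$, and align the result for $P'$. Move to the candidate with the lowest value of $P'$.

Among the configurations reached after any sweep of any trial, the procedure returns one with the lowest value of $P$.

## 3 Results

Section 3.1 analyzes the planted instances and Section 3.2 the solver. Section 3.3 combines the two bounds, and Section 3.4 treats three-dimensional hardware.

### 3.1 Resilience and Hardness of the Planted QUBOs

**Theorem 1.** *Take a two-dimensional hardware graph with a given crossbar of side $\Omega(\sqrt n)$, and let $B$ be a sufficiently large constant power of two. There is $c>0$ such that, for every multiple $k$ of $B$ with $1/c\le k\le c\sqrt n$, the generator runs in expected polynomial time and outputs a native QUBO with bounded integer coefficients. Moreover:*

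*(a) $x^*$ is the unique ground state with probability at least $1-(2/e)^k$.*

*(b) With probability $1-O(1/k)$, the instance has $p_\sigma\ge1-1/n$ whenever $\sigma^2k\log k\log n\le c$.*

*(c) Under the LPN assumption, any solver running in time $T$ returns $x^*$ with probability at most $(T+\mathrm{poly}(n))\,2^{-\delta k/2}$, averaged over the instances.*

*Proof.* Sections 2.2 and 2.3 give everything except (b) and (c).

For (b), assume the conclusions of Lemma 1 and let $Q(x)=E\ge1$. The control errors change the energy difference between $x$ and $x^*$ by a centered Gaussian. By Lemma 1(i), its variance is at most $4\sigma^2(1+\Delta)CEk\log k$. It cancels the normalized gap $E/C_0$ with probability at most $\exp(-c'E/(\sigma^2k\log k))$ for a constant $c'>0$. By Lemma 1(ii),
$$1-p_\sigma\le\sum_{E\ge1}n^{CE}\exp\Big(-\frac{c'E}{\sigma^2k\log k}\Big)\le\frac1n$$
when $c$ is small.

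For (c), Hoeffding's inequality shows that an unconditioned Bernoulli$(1/8)$ vector is light on all blocks with probability at least $(1-\exp(-B/32))^{8k/B}$. For large $B$ this is at least $2^{-\delta k/2}$. Conditioned on this event, an LPN input has the distribution of step 1.

Steps 2–4 use only $(A,y)$, and $z$ can be read from $x^*$. A solver with success probability $\varepsilon$ therefore solves LPN in time $T+\mathrm{poly}(n)$ with probability at least $\varepsilon2^{-\delta k/2}$. The assumption gives the stated bound on $\varepsilon$. ∎

The time-to-solution (TTS) of a solver with run time $T$ and success probability $\varepsilon$ is $T\log(0.01)/\log(1-\varepsilon)$. By (c) and Markov's inequality, when $k\ge C\log n$ each solver has TTS $2^{\Omega(k)}$ on all but an exponentially small fraction of the instances. Here at least one run is always charged.

### 3.2 Runtime of the Classical Solver

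**Theorem 2.** *Let $H$ be any Ising model on a $d$-dimensional hardware graph, with $|J_{vv'}|\le1$ and rational coefficients of polynomial length. Suppose that a configuration $s^*$ minimizes $\tilde H$ with probability at least $p$. Given $H$, $\sigma$ and $p$, a classical algorithm finds, with probability at least $0.99$, a configuration $s$ with $H(s)\le H(s^*)$ in time*
$$\exp\Big(O\big(L^{d-2}\sigma^{-2}\log^3n+\log n\,\log(1/p)\big)\Big).$$
*In particular, it finds $s^*$ if $s^*$ is the unique ground state.*

Identify a configuration with the set $S$ on which it differs from $s^*$. For a subproblem $P$, let $P[S]$ be the energy of $S$ minus the energy of $\emptyset$, and put $D(S)=H[S]$. For a vector $\xi$, write $\xi(S)=\sum_{v\in S}\xi_v$. Call a trial *good* if
$$P'[S]\ \ge\ P[S]-\lambda D(S)+a|S|\qquad\text{for all }S\subseteq U.\tag{3}$$
We first show that good trials are not too rare, and then that they suffice.

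**Lemma 2.** *Whatever the fields of $P$ are, a trial is good with probability at least*
$$\pi_0=p^{4+8\Delta}\exp(-CN^2L^{d-2}/\sigma^2).$$

*Proof.* Let $\gamma$ denote standard Gaussian measure. For a measurable set $K$ and a vector $\mu$, a change of variables gives
$$\gamma(K)=\int_{K+\mu}\exp(\langle\mu,\xi\rangle-|\mu|^2/2)\,d\gamma(\xi).$$
The Cauchy–Schwarz inequality then yields the standard shift bound
$$\gamma(K+\mu)\ge\gamma(K)^2\exp(-|\mu|^2).\tag{4}$$

*Removing the coupler errors.* The variables $\xi_v=-g_vs_v^*$ and $\eta_{vv'}=-g_{vv'}s^*_vs^*_{v'}$ are independent standard Gaussians. The configuration $s^*$ minimizes $\tilde H$ exactly when
$$D(S)+2\sigma\xi(S)+2\sigma\eta(\partial S)\ge0\quad\text{for all }S,\tag{5}$$
where $\partial S$ is the set of couplers with exactly one end in $S$. Let $f(\eta)$ be the probability of (5) over $\xi$. We may take $\mathbb Ef=p$, since increasing $p$ only strengthens the claim.

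Condition (5) defines a convex set of pairs $(\xi,\eta)$. By Prékopa's theorem [18], marginals of log-concave functions are log-concave, so $f$ is log-concave. Let $\bar\eta$ be the mean of $\eta$ under the probability measure $(f/p)\,d\gamma$. Jensen's inequality gives
$$\ln f(\bar\eta)\ge p^{-1}\mathbb E[f\ln f]\ge\ln p,$$
$$\exp(|\bar\eta|^2)\le p^{-1}\mathbb E\big[f(\eta)\exp\langle\bar\eta,\eta\rangle\big]\le p^{-1}\exp(|\bar\eta|^2/2).$$
Thus $f(\bar\eta)\ge p$ and $|\bar\eta|^2\le2\ln(1/p)$.

Put $\mu_v=\sum_{v'}|\bar\eta_{vv'}|$. Then $\bar\eta(\partial S)\le\mu(S)$ and $|\mu|^2\le2\Delta|\bar\eta|^2\le4\Delta\ln(1/p)$. Define
$$K=\{\xi:\ D(S)+2\sigma\xi(S)\ge0\text{ for all }S\}.$$
Condition (5) at $\eta=\bar\eta$ implies $\xi+\mu\in K$. Hence $\gamma(K-\mu)\ge p$, and (4) gives $\gamma(K)\ge p^{2+4\Delta}$.

*Adding the bias.* Let $K_U\subseteq\mathbb R^U$ be defined by the constraints of $K$ with $S\subseteq U$, so that $\gamma(K_U)\ge\gamma(K)$. Now let $\xi_v=-g_vs^*_v$ refer to the Gaussians drawn in the trial. Since rounding changes each field by at most $a/2$,
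$$P'[S]-P[S]\ge2\lambda\sigma\xi(S)-a|S|.$$
Put $\theta=a/(\lambda\sigma)$. If $\xi-\theta\mathbf 1\in K_U$, then $2\lambda\sigma\xi(S)\ge-\lambda D(S)+2a|S|$, and (3) follows. By (4), this event has probability at least $p^{4+8\Delta}\exp(-\theta^2|U|)$. Finally, $|U|\le\rho\ell^d$ gives $\theta^2|U|=O(N^2\ell^{d-2}/\sigma^2)$. ∎

A subproblem need not have $s^*$ as its optimum, because it has extra fields and wrongly fixed neighbors. We account for this with a single quantity. Put $\alpha_r=\frac12+r\lambda$, and define the *defect* of a subproblem of level $r$ as
$$t_r(P)=\max_{S\subseteq U}\big(\alpha_rD(S)-P[S]\big)\ \ge0.$$

**Lemma 3.** *Suppose that every call on a nonempty box has at least one good trial. Then the output $S$ of* Solve$(P,r)$ *satisfies $P[S]\le(2\alpha_r-1)\,t_r(P)$.*

*Proof.* We use induction on $r$. The claim is trivial for an empty box. Write $t=t_r(P)$ and $\kappa=2\alpha_{r-1}-1\in[0,1]$, and consider a good trial. By (3), $t_{r-1}(P')\le t$, where the maximum is again over $S\subseteq U$.

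*One sweep.* Let $Z$ be the current configuration. Since there are at least $\ell/2$ disjoint cuts, one of them meets $Z$ in a set $Y$ with $|Y|\le2|Z|/\ell$. Let $P_1,P_2$ be its two subproblems. For sets $S_1,S_2$ on the two sides, with union $S$,
$$P'[S\cup Y]=P'[Y]+P_1[S_1]+P_2[S_2],\qquad D(S)=D(S_1)+D(S_2).\tag{6}$$
We also have
$$P'[Y]\le4\Delta|Y|,\qquad \big|P'[S\cup Y]-P'[S]-P'[Y]\big|\le4\Delta|Y|.\tag{7}$$
For the first bound, recall that $Z$ is aligned. Each spin of $Y$ therefore raises its field term by at most $2\Delta$, and it raises its coupler terms by at most $2\Delta$. For the second, only couplers between $S$ and $Y$ contribute, each by at most 4.

Equations (6) and (7) give $P_1[S_1]+P_2[S_2]\ge P'[S]-4\Delta|Y|$. Maximizing over $S_1$ and $S_2$ in the definition of the defect, we obtain
$$t_{r-1}(P_1)+t_{r-1}(P_2)\le t+4\Delta|Y|.$$
By (6), (7) and the induction hypothesis, the candidate for this cut has $P'$-value at most $4\Delta|Y|+\kappa(t+4\Delta|Y|)$. So the next configuration $Z'$ satisfies
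$$P'[Z']\le\kappa t+16\Delta|Z|/\ell=\kappa t+a|Z|/2.\tag{8}$$

*Choosing a sweep.* A nonnegative integer of size at most $n$ cannot fall below half its value $\lfloor\log_2n\rfloor+2$ times in a row. Hence some sweep has $|Z'|\ge|Z|/2$. For this sweep, the term $a|Z'|$ in (3) absorbs the last term of (8), which leaves
$$P[Z']\le\kappa t+\lambda D(Z').$$
The definition of $t$ gives $D(Z')\le(P[Z']+t)/\alpha_r$. Therefore
$$\Big(1-\frac{\lambda}{\alpha_r}\Big)\big(P[Z']+t\big)\le(1+\kappa)t=2\alpha_{r-1}t.$$
Since $1-\lambda/\alpha_r=\alpha_{r-1}/\alpha_r$, we get $P[Z']\le(2\alpha_r-1)t$. The output is at least as good as $Z'$ for $P$. ∎

*Proof of Theorem 2.* Run Solve$(H,N)$ with $R=\lceil(Cn/\pi_0)^2\rceil$. There are at most $(CRL\log n)^N$ calls. By Lemma 2, each lacks a good trial with probability at most $\exp(-R\pi_0)\le\exp(-Cn\sqrt R)$. For large $C$, a union bound shows that the hypothesis of Lemma 3 holds with probability at least $0.995$. Since $\alpha_N=1$, we have $t_N(H)=0$, so the output satisfies $D(S)\le0$.

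The run time is $\exp(O(N\log(n/\pi_0)))$, which is the stated bound because $N=O(\log n)$. If this bound exceeds $2^n$, use exhaustive search instead. Otherwise, sample each rounded Gaussian to total variation error $2^{-n^2}$, in polynomial time. This changes the success probability negligibly. ∎

### 3.3 The Hardness Attainable at a Given Noise Level

In two dimensions, dynamic programming over the rows of cells solves every instance in time $2^{O(\sqrt n)}$. We combine this with Theorem 2, and take the largest $k$ allowed by Theorem 1(b).

**Corollary.** *On defect-free Chimera, Pegasus or Zephyr graphs, consider the instances with a unique ground state and $p_\sigma\ge1/2$. All of them can be solved in time*
$$\exp\big(O(\min\{\sqrt n,\ \sigma^{-2}\log^3n\})\big).$$
*Under the LPN assumption, solving all of them requires time at least*
$$\exp\big(\Omega(\min\{\sqrt n,\ \sigma^{-2}\log^{-2}n\})\big)/\mathrm{poly}(n),$$
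*and the instances of Section 2.2 attain this bound.*

For $\sigma=n^{-\tau}$ with fixed $\tau>0$, the hardness is therefore $\exp(n^{\min\{1/2,\,2\tau\}+o(1)})$. For $\sigma\le n^{-1/4}/\log n$ it is $2^{\Theta(\sqrt n)}$, with no logarithmic loss.

At the other extreme, let $\sigma\ge1/\mathrm{polylog}(n)$. Suppose an ideal annealer, reprogrammed with fresh errors each time, returns the unique optimum within polynomially many expected runs. Theorem 2 then solves the instance classically in quasi-polynomial time.

### 3.4 Three-Dimensional Hardware

The last conclusion depends on the dimension, as the Imry–Ma argument [19] suggests. To show this, we couple copies of a planted instance, in the spirit of the repetition encodings of [20].

Stack $T$ copies of a graph from Theorem 1, where $T$ is a power of two in $(L/2,L]$, and couple corresponding qubits in consecutive layers. In this section $n=\Theta(L^3)$ counts all qubits. Take $k=\Theta(L)$ and define
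$$Q_3(x^1,\dots,x^T)=\sum_tQ(x^t)+\sum_{t<T}\operatorname{dist}(x^t,x^{t+1}),$$
where dist is Hamming distance. This is a native QUBO with bounded coefficients, and its planted solution is $(x^*,\dots,x^*)$.

**Theorem 3.** *With probability $1-O(1/k)$, the planted solution of $Q_3$ is unique and has $p_\sigma\ge1-1/n$ for all $\sigma\le c\log^{-3/2}n$. Under the LPN assumption, finding it requires time $2^{\Omega(n^{1/3})}$.*

*Proof.* Uniqueness and hardness follow as in Theorem 1. For resilience, assume the conclusions of Lemma 1. Let $W_t(x)$ be the energy of the control errors within layer $t$. For a dyadic interval $I$ of layers, put $W_I=\sum_{t\in I}W_t$.

The difference $W_I(x)-W_I(x')$ is Gaussian with variance $O(\sigma^2|I|\operatorname{dist}(x,x'))$. For $x\ne x'$ the sum $E=Q(x)+Q(x')$ is at least 1, and there are $n^{O(E)}$ pairs with a given $E$. By a union bound, with probability at least $1-1/(2n)$, all $I,x,x'$ satisfy
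$$|W_I(x)-W_I(x')|\le C\sigma\sqrt{|I|\operatorname{dist}(x,x')\,(Q(x)+Q(x'))\log n}.\tag{9}$$

Fix a configuration. Let $x^I$ be the state of a layer in $I$ with the lowest value of $Q$. Write $I'$ for the parent of $I$ and $I_0$ for the whole stack. Telescoping gives
$$\sum_t\big(W_t(x^t)-W_t(x^*)\big)=\big(W_{I_0}(x^{I_0})-W_{I_0}(x^*)\big)+\sum_{I\ne I_0}\big(W_I(x^I)-W_I(x^{I'})\big).$$

Let $Q_3^{I'}$ be the part of $Q_3$ supported within $I'$. Then $\operatorname{dist}(x^I,x^{I'})\le Q_3^{I'}$ and $|I|(Q(x^I)+Q(x^{I'}))\le2Q_3^{I'}$. By (9), each of the $\log_2T$ dyadic levels contributes $O(\sigma\sqrt{\log n})\,Q_3$ in absolute value. By (9), Lemma 1(i) and $k=O(T)$, the first term is at most $O(\sigma\log n)\,TQ(x^{I_0})\le O(\sigma\log n)\,Q_3$ in absolute value.

With probability at least $1-1/(2n)$, all errors on couplers between layers are $O(\sigma\sqrt{\log n})$. They matter only where consecutive layers disagree, so they contribute $O(\sigma\sqrt{\log n})\,Q_3$.

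The total perturbation is $O(\sigma\log^{3/2}n)\,Q_3$. For small $c$, this is below the normalized energy $Q_3/C_0$ of every excited state. ∎

At $\sigma=c\log^{-3/2}n$, Theorem 2 gives the upper bound $\exp(O(n^{1/3}\log^6n))$. The exponent $1/3$ is therefore optimal at this noise level.

## 4 Discussion

The method of [10] supplies hardware-native QUBOs with unique solutions and empirically tunable hardness. The generator given here replaces its exact solver by a polynomial-time procedure, bases hardness on a reduction from LPN, and proves tolerance to control errors. Theorem 2 limits every possible generator. On two-dimensional hardware, enlarging the chip beyond about $\sigma^{-4}$ qubits can raise the hardness exponent of resilient instances by at most a factor polylogarithmic in $n$.

Several qualifications apply.

- The lower bounds rest on the LPN assumption. An unconditional version would imply $\mathrm P\ne\mathrm{NP}$. Uniqueness, resilience and Theorem 2 need no assumption.
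- Uniqueness fails with probability at most $(2/e)^k$, whereas in [10] it is certain.
- Theorem 1 assumes an intact crossbar. On a graph with defects, parts (a) and (c) hold for any minor embedding of the logical layout, and part (b) holds if the chains have bounded size.
- The results are asymptotic and the constants are large. We report no experiments and make no claim about present chip sizes.
- Theorem 2 concerns survival of an exact configuration under errors that include field errors. It does not cover schemes that decode an answer from a changed ground state.

It remains open to close the factor $\log^5n$ between the exponents in the Corollary, and to reduce the factor $p^{-O(\log n)}$ in Theorem 2 to $p^{-O(1)}$.

## Appendix A: Fused Posiform Instances with Small Blocks

The instances of [10] have the form $Q=\sum_iR_i+\alpha P$ with $\alpha>0$. Each $R_i$ involves at most $b$ qubits, where $b\ge2$, and is minimized by $x^*$. The posiform $P$ counts the violated clauses of a hardware-native 2-SAT formula whose only solution is $x^*$.

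**Proposition.** *On a graph of bounded degree, $x^*$ can be found from $Q$ in time $2^{O(b)}\mathrm{poly}(n)$, without knowing the blocks.*

*Proof.* Form a linear program with a probability distribution on $\{0,1\}^U$ for each connected set $U$ of at most $b$ qubits. Require these distributions to be consistent under restriction. The program has size $2^{O(b)}n$. Its objective is the expectation of $Q$, computed from the marginals on qubits and couplers.

Each $R_i$ splits over the connected components of its block, so its expectation is at least $R_i(x^*)$. The optimum is therefore $Q(x^*)$, and an optimal solution violates each clause with probability zero.

Let $\chi$ be a literal that is false at $x^*$. The formula is satisfiable, but not with $\chi$ true, so its implication graph has a path from $\chi$ to $\neg\chi$. In an optimal solution, probability one propagates along this path. Requiring $\chi$ to have probability one therefore raises the optimum. Requiring the same of a true literal does not. One further linear program per variable thus determines $x^*$. ∎
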